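\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\feas}{\mathcal P}
\newcommand{\eqs}{\mathcal E}
\newcommand{\dkl}{D_{\mathrm{KL}}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Distributed Power Allocation in Multiple Access Channels at a Gain-Independent Exponential Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how fast $K$ users who share $A$ orthogonal channels can learn their equilibrium power allocation from their own marginal utilities. The replicator dynamics converge exponentially for almost all channel gains, but no positive exponent is valid for all gains. We give a distributed discrete-time policy which uses the same information and whose error bound halves every $O(A\min\{A,K\})$ rounds. This holds for all gains, noise levels, power budgets and channel sets, and with feedback of finite precision. Conversely, if the number of users is unrestricted, every local policy needs $\Omega(A/\log A)$ rounds per halving. For a given number of channels, the optimal time to reach accuracy $\eps$, uniformly in the users and their gains, is therefore $\Theta(\log(1/\eps))$.

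We also determine when the replicator dynamics themselves are exponentially fast: for convex potentials with quadratic growth, they converge either exponentially or exactly like $1/t$, according to an explicit criterion.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a wireless network has no central scheduler, its transmitters must divide the spectrum by themselves, and the time that this takes matters as much as the outcome. A basic test case is the parallel multiple access channel (PMAC), where each user spreads a power budget over orthogonal channels and is decoded with the other users treated as noise. One would like to know \emph{a})~whether a learning rule is fast for every realization of the gains; \emph{b})~whether its speed can be guaranteed before the gains are drawn; and \emph{c})~how fast any local rule can be.

Our starting point is the work of Mertikopoulos, Belmega, Moustakas and Lasaulce \cite{MBML}. Their main theorem states that, for almost all gains, the continuous-time replicator dynamics come within $\eps$ of equilibrium in time $O(\log(1/\eps))$. The implied constant depends on the gains. As we show below, it is unbounded already for two users and two channels, and the worst-case time is at least of order $1/\eps$.

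Other learning rules have similar limitations. Sequential water-filling converges \cite{YRBC}, but the contraction conditions of \cite{SPB} for an explicit exponential rate almost surely fail in the PMAC \cite{MBML}. Descent methods converge linearly on problems of this form \cite{LT,GK}, at rates governed by error-bound constants of the gain matrix. For the closely related linear Fisher market, proportional response has a sublinear $O(1/n)$ guarantee \cite{BDX}.

More is possible with more information. Cutting planes on the channel prices give a gain-independent exponential rate, provided that the prices are set by someone who observes every channel \cite{YL,PLW}. Scaling algorithms for flows and markets \cite{GT,BPT,GarKap} are also logarithmic in the accuracy, but they operate on individual links and their bounds grow with the number of users. The distributed auction of \cite{NL}, which assigns whole channels, has a bound linear in $1/\eps$.

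In this paper, each user sees only the total received power on the channels that it can access. Our main result (Theorem~\ref{thm:main}) is that \emph{this information suffices for exponential convergence on every PMAC, in discrete time, with an exponent that depends only on the number of channels}. To our knowledge, no earlier policy with this feedback has such a guarantee. We then show that the order $\log(1/\eps)$ is optimal among all local policies, and that the constant must grow almost linearly with the number of channels (Theorem~\ref{thm:lower}). Theorem~\ref{thm:rd} settles the behavior of the replicator dynamics on every PMAC and explains why they must be replaced.

The architecture of our policy comes from cost scaling by blocking flows \cite{GT}, and its last-in-first-out rule comes from \cite{SV,Vi}. What has to be added is a way to run it among arbitrarily many anonymous users, through inexact aggregate measurements, while the transmitted powers stay near equilibrium. The lower bound is an adversary argument in the spirit of Sikorski's theorem on bisection \cite{Si}.

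\paragraph*{Notational Conventions}
Users are indexed by $k$ and channels by Greek letters. Logarithms are natural, and $\|\cdot\|$ and $\dist$ are Euclidean. The letters $c,C$ denote positive constants that may change from line to line.

\section{System Model}

There are $K$ users and $A\ge2$ channels. User $k$ has a budget $P_k>0$ and a nonempty set $\mathcal A_k$ of channels. A pair $(k,\alpha)$ with $\alpha\in\mathcal A_k$ is a \emph{link}; it has gain $g_{k\alpha}>0$, and $Q$ is the number of links. Channel $\alpha$ has bandwidth $b_\alpha>0$ and noise power $\sigma_\alpha^2>0$, and $B=\sum_\alpha b_\alpha$. The feasible profiles form the polytope
\[
\feas=\{p\ge0:\textstyle\sum_\alpha p_{k\alpha}\le P_k\text{ for all }k\},
\]
and $\Delta\subset\feas$ is the face where all budgets are exhausted.

The \emph{load} of a channel is its total received power,
\[
s_\alpha(p)=\sigma_\alpha^2+\textstyle\sum_k g_{k\alpha}p_{k\alpha}.
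\]
User $k$ maximizes the rate $\sum_{\alpha\in\mathcal A_k} b_\alpha\log\big(s_\alpha/(s_\alpha-g_{k\alpha}p_{k\alpha})\big)$. The marginal utilities and the exact potential of this game are \cite{MBML}
\[
v_{k\alpha}(p)=\frac{b_\alpha g_{k\alpha}}{s_\alpha(p)},\qquad
\Phi(p)=-\sum_\alpha b_\alpha\log\frac{s_\alpha(p)}{\sigma_\alpha^2}.
\]
As in \cite{MBML}, a user knows its own gains and the bandwidths. Observing its marginal utilities is then the same as observing the loads of its channels.

\begin{definition}
In round $n=0,1,\dots$ the users transmit $p(n)\in\feas$. All users with access to channel $\alpha$ then receive the same \emph{reading} $\tilde s_\alpha(n)$. It is \emph{$\nu$-accurate} if $|\tilde s_\alpha(n)/s_\alpha(p(n))-1|\le\nu$. A \emph{local policy} specifies each $p_k(n)$ as a Borel function of the gains of user $k$ and the earlier readings of its channels. These functions may depend on all the data of the network except the gains of the other users.
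\end{definition}

\section{Equilibrium Analysis}

The Nash equilibria form the set $\eqs\subset\Delta$ of minimizers of $\Phi$ on $\feas$; let $\Phi^*$ be the minimum. Since $\Phi$ is strictly convex in the loads, all equilibria have the same loads $s^*$ and the same marginal utilities $v^*$. At equilibrium, user $k$ transmits only on links where $v^*_{k\alpha}$ equals $\lambda_k=\max_\beta v^*_{k\beta}$. We measure the error of a profile by
\[
\err(p)=\max_\alpha\big|\log\big(s_\alpha(p)/s^*_\alpha\big)\big|,
\]
which is also the largest logarithmic error in a marginal utility.

\begin{lemma}\label{lem:basic}
For every $p\in\feas$:
\begin{enumerate}
\item[(a)] $\sum_\alpha b_\alpha s_\alpha(p)/s_\alpha^*\le B$;
\item[(b)] $0\le\Phi(p)-\Phi^*\le B\err(p)$;
\item[(c)] $\dist(p,\eqs)\le C\err(p)$ and $\dist(p,\eqs)^2\le C(\Phi(p)-\Phi^*)$, where $C$ depends on the game.
\end{enumerate}
\end{lemma}

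\begin{IEEEproof}
Part (a) is the first-order optimality condition, and (b) is immediate. Since $\eqs=\{p\in\feas:s(p)=s^*\}$, Hoffman's bound for linear systems \cite{Ho} gives $\dist(p,\eqs)\le C\|s(p)-s^*\|$. The loads range over a compact set on which $\Phi$ is a strongly convex function of them, so (c) follows.
\end{IEEEproof}

By (b), no user can gain more than $B\err(p)$ by deviating from $p$. For random gains, the constant in (c) can be made explicit by an isolation argument of the kind used in \cite{BV}.

\begin{proposition}\label{prop:random}
Let the gains be independent, let each $\log g_{k\alpha}$ have a density bounded by $\omega$, and let $0<\gamma\le1$. With probability at least $1-Q\omega\gamma$, there is a unique equilibrium $q$, every link unused by $q$ has $v^*_{k\alpha}\le e^{-\gamma}\lambda_k$, and every $p\in\feas$ with $\err(p)\le1$ satisfies
\begin{equation}\label{eq:random}
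\max_{k,\alpha}v^*_{k\alpha}|p_{k\alpha}-q_{k\alpha}|\le 6B\err(p)/\gamma.
\end{equation}
\end{proposition}

Rayleigh gains satisfy the hypothesis with $\omega=1/e$, whatever their variances.

\begin{IEEEproof}
Let $\mathcal F$ be the set of links with $v^*_{k\alpha}>e^{-\gamma}\lambda_k$. Suppose that some equilibrium leaves a link $(k,\alpha)\in\mathcal F$ unused. It is then an equilibrium of the game without this link, whose values of $s^*_\alpha$ and $\lambda_k$ do not involve $g_{k\alpha}$. Hence $\log g_{k\alpha}$ lies in an interval of length $\gamma$ determined by the other gains. So, with probability at least $1-Q\omega\gamma$, every equilibrium has support exactly $\mathcal F$.

In that case $\mathcal F$ is a forest in the user--channel graph. Otherwise, adding $\pm t/v^*_{k\alpha}$ alternately along a cycle would preserve budgets and loads until some link became unused.

Fix $q\in\eqs$ and put $z_{k\alpha}=v^*_{k\alpha}(p_{k\alpha}-q_{k\alpha})$. The channel sums of $z$ equal $b_\alpha(s_\alpha(p)/s^*_\alpha-1)$, so their absolute values total at most $2B\err(p)$. The user sums satisfy
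\[
\sum_\alpha z_{k\alpha}\le-\sum_\alpha(\lambda_k-v^*_{k\alpha})p_{k\alpha}
\le-\gamma\!\!\sum_{\alpha:(k,\alpha)\notin\mathcal F}\!\! z_{k\alpha}\le0.
\]
Their absolute values therefore also total at most $2B\err(p)$. The entries outside $\mathcal F$ are nonnegative and total at most $2B\err(p)/\gamma$.

Now delete a link from $\mathcal F$ and take the component that contains its user. The user sums minus the channel sums over this component give the entry of that link, plus a signed sum of distinct entries outside $\mathcal F$. This proves \eqref{eq:random}. Taking $p\in\eqs$ gives uniqueness.
\end{IEEEproof}

\section{Learning Dynamics and Convergence to Equilibrium}

\subsection{The Replicator Dynamics}

The dynamics studied in \cite{MBML} are
\begin{equation}\label{eq:rd}
\dot p_{k\alpha}=p_{k\alpha}\Big(v_{k\alpha}(p)-P_k^{-1}\textstyle\sum_\beta p_{k\beta}v_{k\beta}(p)\Big).
\end{equation}
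They make sense for any potential $F$ on $\Delta$, with $v=-\nabla F$ and with $\eqs$ the set of minimizers of $F$. Call a link \emph{idle} if, at every point of $\eqs$, it carries no power although it has the largest marginal utility of its user. Write $\dkl(q\|p)=\sum q_{k\alpha}\log(q_{k\alpha}/p_{k\alpha})$.

\begin{theorem}\label{thm:rd}
Let $F$ be convex with Lipschitz gradient on $\Delta$, and suppose that $\dist(p,\eqs)^2\le C(F(p)-\min F)$. Every interior orbit of \eqref{eq:rd} converges to some $q\in\eqs$, and $D(t)=\dkl(q\|p(t))$ behaves as follows.
\begin{enumerate}
\item[(a)] If there is no idle link, then $D(t)\le D(0)e^{-ct}$ for some $c>0$ depending on the game and the orbit.
\item[(b)] If there is an idle link, then $D(t)=\Theta(1/t)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rd}. By Lemma~\ref{lem:basic}(c), the theorem covers every PMAC, including those with many equilibria. Under the hypothesis of Proposition~\ref{prop:random}, case (a) holds almost surely, as stated in \cite[Thm.~3]{MBML}. Convergence of the orbits is known \cite{ABB}, and the role of strict complementarity has close analogues in \cite{AIMM,OLPW}.

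\begin{example}
Take one user and two channels, with unit gains, bandwidths and budget, and with noise powers $1$ and $2$. The power $z$ on the second channel obeys $\dot z=-2z^2(1-z)/(4-z^2)$, so $D(t)\sim2/t$. The potential is strictly convex. Thus \cite[Thm.~6]{MBML}, which asserts exponential convergence for all star-convex potentials, needs an additional hypothesis.
\end{example}

\begin{example}\label{ex:slow}
Take $K=A=2$, unit bandwidths, budgets and noise, $g_{12}=g_{21}=1$, and $g_{11}=g_{22}=1+\gamma$ with $0<\gamma\le1$. The equilibrium is unique and strict. From the uniform profile, the power $z$ of each user on its better channel obeys $\dot z=\gamma z(1-z)/(2+\gamma z)$. At time $t=1/\gamma$ we still have $1-z>1/3$, so
\[
\err(p(t))=\log\frac{2+\gamma}{2+\gamma z}\ge\frac{1}{9t}.
\]
Hence discarding a null set of gains does not make the exponential rate uniform.
\end{example}

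\subsection{Quota Learning}\label{sec:quota}

In Example~\ref{ex:slow}, a large amount of power has to move in response to a small difference in utility. The policy below lets utilities decide only \emph{where} power moves. \emph{How much} moves is decided by comparing each load with a quota. As in \eqref{eq:rd}, power is withdrawn multiplicatively. The factor is common to all the users concerned, which makes their number irrelevant.

The users agree on an integer $N\ge\min\{A,K\}$ and a number $R\ge B/\min_\alpha b_\alpha$. One may always take $N=A$, and $R=A$ if the bandwidths are equal. Put
\begin{equation}\label{eq:T}
M=4A+1,\qquad T=48(N+2)M+1.
\end{equation}
Time is divided into \emph{phases} $j=0,1,\dots$ of $T$ rounds. Phase $j$ uses the parameters
\begin{gather*}
\eps_j=2^{-j}\log R,\qquad \delta=\frac{\eps_j}{4(N+2)},\qquad \bar\delta=\min\{\delta,1\},\\
\eta=\bar\delta/T,\qquad \mu=\bar\delta/R.
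\end{gather*}
The users keep a \emph{committed} profile $\hat p\in\Delta$, initially the uniform one, and a \emph{trial} profile $x\in\Delta$. Whatever we attribute to a channel is a function of its readings, so each of its users computes it separately.

\subsubsection{Opening a phase}
The users transmit $\hat p$ and obtain readings $\hat s$. Each channel sets its \emph{quota} to $w_\alpha=e^{-2\eps_j}\hat s_\alpha$. The \emph{score} of a link, under the current quotas, is
\[
m_{k\alpha}=\big\lfloor\delta^{-1}\log(b_\alpha g_{k\alpha}/w_\alpha)\big\rfloor .
\]
A link \emph{leads} if it has the largest score of its user. Each user puts all its trial power on a leading link.

\subsubsection{Stages}
There follow $16(N+2)$ \emph{stages} of $M$ steps each. The steps are numbered $i=1,2,\dots$ throughout the phase. At the start of a stage, all channels are \emph{open} and all trial power is \emph{resident} on its current channel. Power that has left its channel during the stage is a \emph{guest}. Resident power is \emph{movable} if its link does not lead and its user has a leading link on an open channel. Otherwise it is \emph{settled}.

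At the start of a step, the trial load of each channel is divided into classes, in the following order of priority: noise and settled residents; guests, with one class for each step of arrival, oldest first; movable residents. Step $i$ has three parts.

\begin{itemize}
\item \emph{Measure.} To estimate $s_\alpha(y)$ for a part $y$ of the trial profile, the users transmit $(1-\mu)\hat p+\mu y$ and compute $(\tilde s_\alpha-(1-\mu)\hat s_\alpha)/\mu$. They do this in three rounds: for the settled residents alone, for these together with the newest guests, and for these together with the movable residents. The first estimate and the two differences, with negative values replaced by zero, estimate the three classes. The estimate of an older guest class is its earlier estimate times the fraction retained since.

\item \emph{Ration.} The channel retains classes in order of priority until the estimated load reaches
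\[
W_i=(1+2i\eta)w_\alpha .
\]
The class that crosses this level is cut by the common factor that makes it fit, and later classes are ejected. The first class is always retained in full. If the estimated load without the movable residents exceeds $W_i$, the channel \emph{closes} for the rest of the stage. A closed channel ejects all its movable residents.

\item \emph{Move.} Ejected residents become guests on a leading link of their user whose channel was open at the start of the step. Ejected guests return, as residents, to the channel from which they came.
\end{itemize}

At the end of the stage, each closed channel \emph{raises} its quota by the factor $e^\delta$. This lowers the scores of its links by exactly one.

\subsubsection{Closing a phase}
After the last stage, the users set $\hat p=x$.

\begin{theorem}\label{thm:main}
Consider any PMAC, and suppose that the readings in each phase are $\bar\delta^2/(2T^2R^6)$-accurate. Then the profiles transmitted under quota learning satisfy
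\begin{equation}\label{eq:main}
\err(p(n))\le 3(\log R)\,2^{-n/T}\qquad\text{for all }n\ge0 .
\end{equation}
In particular, the error stays below $\eps$ after $T\log_2(3(\log R)/\eps)$ rounds, where $T=O(AN)$. With $N=A$, neither the policy nor the bound involves the number of users.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Lemma~\ref{lem:basic} and Proposition~\ref{prop:random} turn \eqref{eq:main} into statements about the powers themselves.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $\Phi(p(n))-\Phi^*\le3B(\log R)2^{-n/T}$ and $\dist(p(n),\eqs)=O(2^{-n/T})$. If the equilibrium $q$ is unique, then $\dkl(q\|p(n))=O(2^{-n/T})$ as $n\to\infty$. Only the prefactors in the last two bounds depend on the gains.

For gains as in Proposition~\ref{prop:random} and $0<\eps\le1$, with probability at least $1-Q\omega\gamma$ we have $v^*_{k\alpha}|p_{k\alpha}(n)-q_{k\alpha}|\le B\eps$ on every link, for all $n\ge T\log_2(18(\log R)/(\gamma\eps))$.
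\end{corollary}

\begin{remark}
The bound holds in every round, including those used for measurement, in which a user leaves at most a fraction $\mu$ of its budget unspent. The readings of phase $j$ need only $O(j+\log(TR))$ significant bits, and their errors may be adversarial.
\end{remark}

\subsection{Limits of Local Learning}

The next result applies to all local policies, including those in which users identify themselves or encode messages in their powers.

\begin{theorem}\label{thm:lower}
For all $A\ge2$, $n\ge0$ and $\nu>0$, there is a network with $A$ channels of unit bandwidth that has the following property. For every local policy, there are gains in $[1/2,3/2]$ and $\nu$-accurate readings for which
\[
\err(p(n))\ge(60A)^{-4-6n/A}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The tolerance $\nu$ may be arbitrarily small; it affects only the number of users in the construction. For fixed $A$, Theorems~\ref{thm:main} and~\ref{thm:lower} show that $\Theta(\log(1/\eps))$ rounds are necessary and sufficient for a guarantee that is uniform in the users and their gains.

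\begin{remark}\label{rem:general}
Such uniformity is impossible for general convex potentials. Let player $k$ choose $x_k\in[0,1]$ and observe its own partial derivative of
\[
F=(x_1-a)^2+\textstyle\sum_{k<K}(x_{k+1}-x_k)^2,
\]
where only player $1$ knows $a\in\{0,1\}$. If $K=n+2$, then $x_K(n)$ cannot depend on $a$. For one value of $a$ we thus have $F\ge(x_K-a)^2/K\ge1/(4n+8)$ in round $n$, whereas $\min F=0$.
\end{remark}

\section{Conclusions and Future Directions}

Exponential convergence in the PMAC requires neither generic gains nor continuous time, and its exponent can be made independent of the gains and of the number of users. The replicator dynamics do not achieve this, but a policy with the same information does.

We have not determined the best uniform exponent as a function of $A$. Our bounds place it between $\Omega(A^{-2})$ and $O(A^{-1}\log A)$. The gap comes mainly from the number of stages in a phase. Quota learning also assumes static gains, synchronized rounds and a common reading on each channel. We make no claim for fading or multiple-antenna channels, and we have not optimized the numerical constants.

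\appendices

\section{Convergence Speed of the Replicator Dynamics}\label{app:rd}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rd}]
Constants may depend on the game and the orbit. For any $q'\in\eqs$, convexity gives
\begin{equation}\label{eq:lyap}
\tfrac{d}{dt}\dkl(q'\|p)=-\langle\nabla F(p),p-q'\rangle\le\min F-F(p).
\end{equation}
Hence the orbit has a limit point $q\in\eqs$, and \eqref{eq:lyap} with $q'=q$ shows that $p(t)\to q$. It also follows that
\[
\dkl(q'\|q)\le\dkl(q'\|p(t))<\infty\qquad(q'\in\eqs).
\]
So the support $S$ of $q$ contains the support of every equilibrium. The orbit is bounded away from zero on $S$.

Let $d=\dist(p,\eqs)$, let $q'$ be the equilibrium nearest to $p$, and put $h(x,x')=\|\sqrt x-\sqrt{x'}\|$. For $x\in\eqs$ we have the elementary bounds
\[
h(x,p)^2\le\dkl(x\|p)\le\sum_S\frac{(x_{k\alpha}-p_{k\alpha})^2}{p_{k\alpha}}+\sum_{S^c}p_{k\alpha}.
\]
Moreover, $h(q,p)\le h(q',q)+h(q',p)\le2\dkl(q'\|p)^{1/2}$. Therefore
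\[
D\le Ch(q,p)^2\le C\dkl(q'\|p)\le C\big(d^2+\textstyle\sum_{S^c}p_{k\alpha}\big).
\]
By \eqref{eq:lyap} and quadratic growth, $d^2\le-C\dot D$. A link outside $S$ that is not idle has a suboptimal marginal utility at some equilibrium. Convexity at that equilibrium gives $p_{k\alpha}\le C(F(p)-\min F)\le-C\dot D$. If $y$ is the total power on idle links, we conclude that
\begin{equation}\label{eq:diff}
D\le C(y-\dot D).
\end{equation}
When $y\equiv0$, this proves (a).

Suppose now that idle links exist. Since $y\le Cd$ and $\dot D$ is bounded, \eqref{eq:diff} gives $D^2\le-C\dot D$, so $D=O(1/t)$. An idle link has maximal marginal utility at $q'$, so Lipschitz continuity gives $\dot y\ge-Cdy$. Consequently
\[
\tfrac{d}{dt}\log(D/y)\le-c+y/D+Cd .
\]
As $d\to0$, the ratio $D/y$ is bounded. For $t<t'$, the Cauchy--Schwarz inequality now yields
\[
\log\frac{y(t)}{y(t')}\le C\int_t^{t'}\!d\le C\sqrt{t'D(t)}\le C\sqrt{t'y(t)}.
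\]
For large $t'$, choose $t<t'$ with $y(t)=2y(t')$. Then $y(t')\ge c/t'$. Since $D\ge y$, part (b) follows.
\end{IEEEproof}

\section{Convergence Speed of Quota Learning}\label{app:main}

Fix a phase, write $\eps=\eps_j$, and assume that $\err(\hat p)\le\eps$. We shall prove that $\err(x)\le\eps/2$ at the end of the phase. Put $r_\alpha=\log(w_\alpha/s^*_\alpha)$. The opening readings have logarithmic error at most $\eps/2$, so initially
\begin{equation}\label{eq:init}
-7\eps/2\le r_\alpha\le-\eps/2 .
\end{equation}
Quotas never decrease, so $w_\alpha\ge R^{-4}s^*_\alpha$ throughout the phase.

By Lemma~\ref{lem:basic}(a), every feasible load is at most $Rs_\alpha^*$. With $\nu=\bar\delta^2/(2T^2R^6)$, each estimate of $s_\alpha(y)$ therefore has error at most $2\nu Rs^*_\alpha/\mu\le\eta w_\alpha/T$. Each class estimate has at most twice this error, and there are at most $M+1\le T/2$ classes. Hence any sum of class estimates with weights in $[0,1]$ has error at most $\eta w_\alpha$.

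The \emph{retained load} of a channel at a step is its true load after rationing and before any power arrives or returns. Three facts follow from the error bound.
\begin{enumerate}
\item[(F1)] If a channel retains a guest or a movable resident at step $i$, or is still open after that step, its retained load is at most $W_i+\eta w_\alpha$.
\item[(F2)] A guest class is cut at step $i$ only if its load, together with that of the preceding classes, exceeds $W_i-\eta w_\alpha$. An open channel whose load is at most $W_i-\eta w_\alpha$ neither closes nor ejects anything.
\item[(F3)] If a channel ejects something at step $i$, or is closed after that step, its retained load is at least $w_\alpha$.
\end{enumerate}
For (F3), note that the estimated retained load is at least $W_i$ when a channel closes, when it cuts guests, and when it cuts residents while open. After closing, it retains only settled residents and guests. The former never leave, and the latter leave only when cut. Note also that
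\begin{equation}\label{eq:margin}
W_i+\eta w_\alpha\le W_t-\eta w_\alpha\qquad\text{for }t>i\text{ in the same stage}.
\end{equation}

Let $\Gamma$ be the directed graph on the channels with an arc $\alpha\to\beta$ whenever some user has $x_{k\alpha}>0$ and $m_{k\beta}>m_{k\alpha}$.

\begin{lemma}\label{lem:rest}
If $\Gamma$ is acyclic at the start of a stage, no power moves in the last step of that stage.
\end{lemma}

\begin{IEEEproof}
Residents move only along arcs of $\Gamma$. Number the channels $1,\dots,A$ so that these arcs point to lower numbers. All steps below belong to the given stage, and ejections refer to positive amounts of power.

Whenever $\beta$ ejects, at step $t$, guests that arrived at step $u$, mark the integer interval $[u,t]$. Let $I_\beta$ be the union of these intervals. Each of them contains the step at which $\beta$ closes.

We claim that if $[u,t]$ is marked for $\beta$ and $u<i<t$, then $i\in I_\gamma$ for some $\gamma<\beta$. Suppose not. Then no resident that left $\beta$ at or before step $i$ returns at or after step $i$. So all residents of $\beta$ at step $t$, and all its guests of classes up to $u$, were retained at step $i$. By (F1), their load together with the noise is at most $W_i+\eta w_\beta$. This contradicts (F2) and \eqref{eq:margin}, and the claim follows.

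Thus $I_\beta$ has at most three points outside $\bigcup_{\gamma<\beta}I_\gamma$: its two endpoints and the closing step of $\beta$. At most $3A$ steps are therefore marked, and at least $A+1$ are unmarked.

Let $h(i)$ be the highest channel that ejects residents at step $i$ or later, with $h(i)=0$ if there is none. Suppose that $i$ is unmarked and $\alpha=h(i)>0$. We show that $\alpha$ ejects no residents after step $i$. Otherwise, let $t>i$ be the first step at which it does. During steps $i,\dots,t-1$ it receives no guests, because no higher channel sends any. Nor does any power return to it, because $i$ is unmarked and $\alpha$ sends nothing between $i$ and $t$. The residents ejected at step $t$ were therefore retained at step $i$, when they were already movable. So $\alpha$ was open after step $i$. By (F1), (F2) and \eqref{eq:margin}, it neither closes nor ejects anything up to and including step $t$, a contradiction.

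Hence $h$, while positive, decreases after each unmarked step. Some unmarked step $i$ thus has $h(i)=0$. From step $i$ on, no resident moves. No guest moves either, since that would mark $i$.
\end{IEEEproof}

\begin{lemma}\label{lem:inv}
At the opening of the phase, and after the raises that end each stage:
\begin{enumerate}
\item[(a)] $x_{k\alpha}>0$ implies $m_{k\alpha}\ge\max_\beta m_{k\beta}-1$;
\item[(b)] $\Gamma$ is acyclic;
\item[(c)] every channel raised so far has $s_\alpha(x)\ge e^{-\delta}w_\alpha$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Initially all power is on leading links, so the assertions hold. Assume them at the start of a stage. Guests occupy leading links, so (a) persists during the stage and $\Gamma$ gains no arcs.

The raises could violate (a) only at a used, non-leading link on a closed channel. By Lemma~\ref{lem:rest}, the power on such a link is settled, for otherwise it would have moved in the last step. So all leading links of its user are on closed channels, and the user's largest score also drops by one. This proves (a).

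After the raises, an arc between two closed channels or between two open channels was already present. An arc from an open channel to a closed one would require a previous score difference of at least two, which (a) excludes. This proves (b).

Finally, a load decreases only by ejection, so (c) follows from (F3).
\end{IEEEproof}

The next lemma compares the quotas with the equilibrium loads, with no constant depending on the gains.

\begin{lemma}\label{lem:prox}
If Lemma~\ref{lem:inv}(a) holds, then for every channel $\alpha$ there are channels $\beta,\beta'$ such that
\begin{align*}
s_\beta(x)&\le s^*_\beta, & r_\alpha&\le r_\beta+2N\delta,\\
s_{\beta'}(x)&\ge e^{-2\delta}s^*_{\beta'}, & r_\alpha&\ge r_{\beta'}-2N\delta .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Put $a_{k\gamma}=b_\gamma g_{k\gamma}/w_\gamma=v^*_{k\gamma}e^{-r_\gamma}$. If $x_{k\gamma}>0$, then $a_{k\gamma}\ge e^{-2\delta}\max_{\gamma'}a_{k\gamma'}$. Fix $q\in\eqs$, and write $\gamma\Rightarrow\gamma'$ if some user has $x_{k\gamma}>0$ and $q_{k\gamma'}>0$. For this user $v^*_{k\gamma'}\ge v^*_{k\gamma}$, so $r_\gamma\le r_{\gamma'}+2\delta$. A shortest $\Rightarrow$-path repeats neither a channel nor a user, so it has at most $N$ arcs.

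Let $U$ be the set of channels reachable from $\alpha$, including $\alpha$. A user with trial power in $U$ has all its equilibrium power in $U$. Hence, for every $k$,
\[
\textstyle\sum_{\gamma\in U}v^*_{k\gamma}x_{k\gamma}\le\sum_{\gamma\in U}v^*_{k\gamma}q_{k\gamma}.
\]
Summing over $k$ gives $\sum_U(b_\gamma/s^*_\gamma)(s_\gamma(x)-s^*_\gamma)\le0$, which provides $\beta\in U$.

Let $U'$ be the set of channels from which $\alpha$ is reachable. A user with equilibrium power in $U'$ has all its trial power in $U'$, so
\[
\textstyle\sum_{\gamma\in U'}a_{k\gamma}x_{k\gamma}\ge e^{-2\delta}\sum_{\gamma\in U'}a_{k\gamma}q_{k\gamma}.
\]
Summing over $k$ and adding the noise gives $\sum_{U'}(b_\gamma/w_\gamma)(s_\gamma(x)-e^{-2\delta}s^*_\gamma)\ge0$, which provides $\beta'\in U'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:prox} after any stage. If $\beta$ has been raised, Lemma~\ref{lem:inv}(c) gives $r_\beta\le\delta$. Otherwise $r_\beta<0$ by \eqref{eq:init}. Hence
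\begin{equation}\label{eq:rup}
r_\alpha\le(2N+1)\delta\qquad\text{for every }\alpha.
\end{equation}
Since $7\eps/2=14(N+2)\delta$, each channel is raised at most $16N+29$ times. This is fewer than the number of stages.

Call a channel \emph{overloaded} in a stage with last step $i$ if its final load exceeds $W_i+\eta w_\alpha$, computed before the raises. By Lemma~\ref{lem:rest} and (F1), such a channel is closed and holds only residents. Its load is therefore no larger than at the end of the preceding stage. The threshold increases from stage to stage, so it was overloaded in that stage as well. A channel overloaded in the last stage would thus be raised in every stage, which is impossible. Since $2i+1\le T$, the phase ends with
\begin{equation}\label{eq:noover}
s_\alpha(x)\le(1+\bar\delta)w_\alpha\le e^\delta w_\alpha\qquad\text{for every }\alpha .
\end{equation}

The second half of Lemma~\ref{lem:prox} now gives $r_{\beta'}\ge-3\delta$, so
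\begin{equation}\label{eq:rlow}
r_\alpha\ge-(2N+3)\delta>-\eps/2\qquad\text{for every }\alpha.
\end{equation}
By \eqref{eq:init}, every channel has therefore been raised. Lemma~\ref{lem:inv}(c) and \eqref{eq:noover} give $|\log(s_\alpha(x)/w_\alpha)|\le\delta$. Together with \eqref{eq:rup} and \eqref{eq:rlow}, this yields
\[
\err(x)\le(2N+4)\delta=\eps/2 .
\]

The uniform profile has loads between $s^*_\alpha/A$ and $Rs^*_\alpha$, and $R\ge A$. Its error is thus at most $\eps_0$. By induction, $\err(\hat p)\le\eps_j$ in every phase $j$.

Each load transmitted in phase $j$, divided by $s^*_\alpha$, lies between $(1-\mu)e^{-\eps_j}$ and $e^{\eps_j}+\mu R$. So the error in that phase is at most $\eps_j+\delta\le13\eps_j/12$. Taking $j=\lfloor n/T\rfloor$ gives \eqref{eq:main}.
\end{IEEEproof}

\section{A Lower Bound for Local Policies}\label{app:lower}

\subsection{The Network and Its Mean Loads}

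Let $L=\lfloor A/2\rfloor$. Arrange $2L$ channels in two \emph{rails} of length $L$, and leave one channel unused if $A$ is odd. Each pair of consecutive channels on a rail is shared by a \emph{relay} user with budget $4$ and unit gains. A channel with $d$ relays has noise power $5-2d$.

There are also two \emph{crowds}, indexed modulo $2$, each consisting of $K_0$ users with budget $1/K_0$. Crowd $0$ has access to the first channel of each rail, and crowd $1$ to the last. A crowd member has gain $1$ on rail $1$ and gain $\theta\in[1/2,3/2]$ on rail $2$. All feasible loads lie in $[1,10]$. The number $K_0$ will depend only on $A$, $n$ and $\nu$.

Fix a local policy, and draw the types $\theta$ independently from densities $\rho_0,\rho_1$. Define the \emph{mean loads} recursively, as the expected loads when the earlier mean loads are supplied as readings. In each round, crowd $i$ contributes $\langle f,\rho_i\rangle=\int f\rho_i$ to each of its two channels. Here $f(\theta)$ is the load it would produce there if all its members had type $\theta$. We call these bounded functions the \emph{tests} of the crowd.

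Let $V_j$ be the span of the constants and of the tests of crowd $j$ in rounds before $jL$. Let $V_{-1}$ consist of the constants. We use the following delay property:
\begin{itemize}
\item[(D)] If $\phi\perp V_j$ and $\rho_j+\phi$ is a density, replacing $\rho_j$ by $\rho_j+\phi$ changes neither the mean loads before round $jL$ nor the spaces $V_j$ and $V_{j+1}$.
\end{itemize}
The assertions about the loads and $V_j$ follow by induction on the round. From round $jL$ on, a change can cross only one relay per round. It reaches the channels of the other crowd no earlier than round $jL+L-1$, so it affects none of that crowd's tests before round $(j+1)L$.

Next, send the types below a threshold $\tau$ to rail $1$ and the others to rail $2$. The relays can equalize the expected loads on each rail, by departing from an even split by at most $3/2$. The resulting loads are
\[
\bar s_1=5+\frac1L\int_{\theta<\tau}(\rho_0+\rho_1),\qquad
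\bar s_2=5+\frac1L\int_{\theta>\tau}\theta\,(\rho_0+\rho_1).
\]
If $\tau=\bar s_2/\bar s_1$, every user transmits only where its marginal utility at these loads is largest. With $e_\tau(\theta)=\tau\mathbf 1_{\theta<\tau}-\theta\mathbf 1_{\theta>\tau}$, this condition reads
\[
G(\tau):=5L(\tau-1)+\langle e_\tau,\rho_0+\rho_1\rangle=0 .
\]
For bounded $\phi$ and almost every $\tau$,
\begin{equation}\label{eq:der}
\frac{d}{d\tau}\langle e_\tau,\phi\rangle=\int_{\theta<\tau}\phi+2\tau\phi(\tau).
\end{equation}
So $G$ is increasing, and $G'\le13L$ wherever $\rho_0=\rho_1=1$.

\subsection{Hiding the Threshold}

An \emph{envelope} of a function space $V$ for a density $\rho$ is a function $H$ such that $|f|\le H\int|f|\rho$ almost everywhere, for each $f\in V$. Put $\ell_j=\frac1{10}(14040L^2)^{-j}$.

\begin{lemma}\label{lem:hide}
For each $j\ge0$ there are bounded positive densities $\rho_0,\rho_1$, an interval $I_j$ of length $\ell_j$ centered at the root $\tau_j$ of $G$, and a function $\phi_j$, such that:
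\begin{enumerate}
\item[(a)] $\rho_0=\rho_1=1$ and $\phi_j=0$ on $I_j$;
\item[(b)] $|\phi_j|\le\rho_j/2$, $\phi_j\perp V_j$, and $|\langle e_\tau,\phi_j\rangle|\ge\ell_j/8$ for $\tau\in I_j$;
\item[(c)] $V_j$ and $V_{j-1}$ have envelopes, for $\rho_j$ and $\rho_{j-1}$, whose integrals over $I_j$ are at most $1/2$ and $1$ respectively.
\end{enumerate}
Moreover, the root can be moved to any point of
\[
U_j=\{\tau:|\tau-\tau_j|\le\ell_j/(104L)\}
\]
by replacing $\rho_j$ with $\rho_j+t\phi_j$ for some $|t|\le1$.
\end{lemma}

\begin{IEEEproof}
The last assertion follows from (a) and (b), since $|G|\le\ell_j/8$ on $U_j$.

For $j=0$, take uniform densities. Then $G(1)<0<G(1.1)$. Let $\phi_0$ equal $1/2$ on $[1/2,3/4]$, equal $-1/2$ on $[5/4,3/2]$, and vanish elsewhere. The constant $1$ serves as both envelopes.

Assume the lemma for $j$, and write $\rho=\rho_{j+1}=\rho_{j-1}$. The quotient $V_{j+1}/V_{j-1}$ has dimension $d\le4L$. By Auerbach's lemma, every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. Apply it to this quotient in the norm of $L^1(\rho)$, and choose representatives $f_1,\dots,f_d$ of norm one. Every $f\in V_{j+1}$ of norm one can then be written as $f'+\sum c_if_i$, with $|c_i|\le1$ and with $f'\in V_{j-1}$ of norm at most $d+1$.

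So, if $H$ is the envelope of $V_{j-1}$, then $H'=(d+1)H+\sum|f_i|$ is an envelope of $V_{j+1}$. Its integral over $I_j$ is at most $9L$. Divide $U_j$ into $90L$ equal intervals. One of them, $I$, has $\int_IH'\le1/10$. Its length is $\ell=3\ell_{j+1}$.

For $f\in V_{j+1}$ we obtain $\int_I|f|\le\frac19\int_{I^c}|f|\rho$. Let $J$ be the middle third of $I$. By the Hahn--Banach theorem, there is a function $\psi$ on $I^c$ with $|\psi|\le1/18$ and $\int_{I^c}f\psi\rho=\frac12\int_Jf$ for all $f\in V_{j+1}$. Set
\[
\phi_{j+1}=\tfrac12\mathbf 1_J-\psi\rho\mathbf 1_{I^c}.
\]
Then $\phi_{j+1}\perp V_{j+1}$, $|\phi_{j+1}|\le\rho/2$, and $\int|\phi_{j+1}|\le\ell/6+1/18<1/12$.

By \eqref{eq:der}, the quantity $\langle e_\tau,\phi_{j+1}\rangle$ increases by at least $\ell/6-\ell/18=\ell/9$ between the midpoints of the two outer thirds of $I$. Its absolute value is thus at least $\ell/18$ at one of them. Call this midpoint $\tau_{j+1}$ and its third $I_{j+1}$. On $I_{j+1}$, the absolute value is at least $\ell/18-\ell/72=\ell_{j+1}/8$, again by \eqref{eq:der}.

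Finally, move the root to $\tau_{j+1}\in U_j$ by changing $\rho_j$. By (D), the spaces $V_j$ and $V_{j+1}$ do not change. The new $\rho_j$ still equals $1$ on $I_j$ and is at least half the old one, so twice the old envelope of $V_j$ is an envelope for it. This proves (a)--(c) for $j+1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Take $j=\lfloor n/L\rfloor+1$. Lemma~\ref{lem:hide} and (D) give two pairs of densities with the same mean loads up to round $n$, whose roots differ by $\ell_j/(104L)$. The logarithms of their ratios $\bar s_2/\bar s_1$ differ by at least $\ell_j/(156L)$. For one of the pairs, therefore, some mean load in round $n$ differs from the corresponding entry of $\bar s$ by at least $\ell_j/(624L)$ in logarithm.

Draw the types from this pair, and supply the mean loads as readings. Let $y$ be the threshold profile of the sample, with the relays acting as in the definition of $\bar s$. Each actual load in rounds $0,\dots,n$, and each load of $y$, has variance at most $5/K_0$. Given $\xi>0$, Chebyshev's inequality shows that for some sample all these loads are within $\xi$ of their expectations, provided that $K_0$ is large in terms of $n$ and $\xi$ alone. If $\xi\le\nu$, the readings are $\nu$-accurate.

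It remains to compare $\bar s$ with the equilibrium loads $s^*$ of this sample. Since $y$ maximizes $\sum_\alpha s_\alpha(\cdot)/\bar s_\alpha$ on $\feas$, Lemma~\ref{lem:basic}(a) gives
\[
\sum_\alpha\frac{s_\alpha(y)-s_\alpha^*}{\bar s_\alpha}\ge0\ge\sum_\alpha\frac{s_\alpha(y)-s_\alpha^*}{s^*_\alpha}.
\]
Subtracting, we find
\[
\sum_\alpha\frac{(s^*_\alpha-\bar s_\alpha)^2}{\bar s_\alpha s^*_\alpha}
\le\sum_\alpha\frac{(s^*_\alpha-\bar s_\alpha)(s_\alpha(y)-\bar s_\alpha)}{\bar s_\alpha s^*_\alpha}.
\]
By Cauchy--Schwarz, $\|s^*-\bar s\|\le10\|s(y)-\bar s\|\le10\sqrt A\,\xi$. For $\xi$ small enough in terms of $A$, $n$ and $\nu$, we conclude that
\[
\err(p(n))\ge\frac{\ell_j}{1000L}\ge(120L)^{-2j-2}\ge(60A)^{-4-6n/A},
\]
where the last inequality uses $A/3\le L\le A/2$.
\end{IEEEproof}

\end{document}
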